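\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hH}{\hat{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hExt}{\widehat{Ext}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\stmod}{stmod}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\CJ}{\mathcal J}
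\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\lrar}{\longrightarrow}

\begin{document}

\title{Supports of finitely generated Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson, Chebolu and Min\'a\v{c} conjectured that an indecomposable
representation of a finite group $G$ in characteristic $p$ has full support
variety whenever its Tate cohomology is nonzero and finitely generated over the
Tate cohomology ring. We prove that the conjecture holds for $G$ if and only if
all maximal elementary abelian $p$-subgroups of $G$ are conjugate. For every
$G$, the supports of finitely generated Tate cohomology modules are shown to be
exactly the unions of irreducible components of the cohomology variety. We also
characterize finite generation in terms of ordinary cohomology, and we extend
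these results to finite group schemes.
\end{abstract}

\maketitle

\section{Introduction}

The theory of support varieties rests on the theorem of Golod, Venkov and Evens.
For a finite group $G$ and a field $k$ whose characteristic $p$ divides $|G|$,
it says that $R=\HH^*(G,k)$ is a noetherian ring and that $\HH^*(G,M)$ is a
finitely generated $R$-module for every finite dimensional $kG$-module $M$.
Carlson, Chebolu and Min\'a\v{c} \cite{CCM} asked for which $M$ the Tate
cohomology $\hH^*(G,M)$ is finitely generated over $\hat R=\hH^*(G,k)$. They
showed that this holds for all $M$ only when $G$ has $p$-rank one, and they
proposed the following obstruction in terms of the support variety $V_G(M)$.

\begin{conj}[\cite{CCM}]\label{conjec}
If $M$ is indecomposable and $\hH^*(G,M)$ is nonzero and finitely generated
over $\hH^*(G,k)$, then $V_G(M)=V_G(k)$.
\end{conj}

The conjecture is verified in \cite{CCM} for the Klein four group and, when $p$
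is odd, for groups with abelian Sylow $p$-subgroups. The method there requires
that products in negative degrees vanish and that $V_G(M)$ lie in the zero set
of a regular element. Nguyen \cite{Ng} carried it over to symmetric Hopf
algebras, and a sufficient condition for finite generation in terms of eventual
ghosts was given in \cite{CCM2}. In this paper we decide the conjecture for
every finite group.

\begin{thm}\label{thmA}
Conjecture \ref{conjec} holds for all $kG$-modules if and only if the maximal
elementary abelian $p$-subgroups of $G$ form a single conjugacy class.
\end{thm}

For instance, it holds at every prime for groups with abelian Sylow
$p$-subgroups, and for groups with semidihedral Sylow $2$-subgroups. It fails
for the nonabelian group of order $p^3$ and exponent $p$, and for a module of
dimension two over the dihedral group of order $8$.

The statement that holds for all groups concerns the support $W_G(M)$ of the
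$R$-module $\HH^*(G,M)$. This is a closed subset of $V_G(M)$. The two are equal
when $M$ is in the thick subcategory of the stable category generated by $k$,
and so for all $M$ when $G$ is a $p$-group. We regard all varieties as
projective.

\begin{thm}\label{thmB}
A closed subset $V$ of $V_G(k)$ equals $W_G(M)$ for some module $M$ with
finitely generated Tate cohomology if and only if $V$ is a union of irreducible
components of $V_G(k)$. In that case $M$ can be chosen with $V_G(M)=V$. If $V$
is nonempty and connected, then $M$ can also be chosen indecomposable.
\end{thm}

It was suggested in \cite{CCM} that the conjecture might have to be confined to
the thick subcategory generated by $k$. Theorem \ref{thmA} decides that version
for every $p$-group, and shows that it too is false in general. For other
groups we do not claim that our counterexamples lie in that subcategory.

Both theorems come from an answer to the original question for an individual
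module. Write $M^*$ for the $k$-dual of $M$, and $\fm$ for the ideal of $R$
spanned by the elements of positive degree.

\begin{thm}\label{thmC}
The Tate cohomology of $M$ is finitely generated if and only if the map
\[
\HH^*(G,M^*)\lrar \Hom^*_R(\HH^*(G,M),R)
\]
given by products is injective in all large degrees. If $R$ has no embedded
primes, for example if it is Cohen--Macaulay or reduced, then this happens if
and only if every associated prime of $\HH^*(G,M^*)$ other than $\fm$ is a
minimal prime of $R$.
\end{thm}

As in \cite{BC} and \cite{CCM}, we use Tate duality to move questions from
negative to positive degrees. Our other main tool is the local duality theorem
conjectured by Benson \cite{Ben}, proved by Benson and Greenlees \cite{BG}, and
extended to finite group schemes by Benson, Iyengar, Krause and Pevtsova
\cite{BIKP}.

Section \ref{sec:tate} contains the duality criterion and relates it to the
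universal ghosts which motivated \cite{CCM}. In Section \ref{sec:local} we show
that the support must be a union of components, and in Section \ref{sec:groups}
we realize all such unions and finish the proofs of the three theorems. Section
\ref{sec:schemes} shows that the conjecture holds for a finite group scheme
precisely when its cohomology variety is irreducible.

Modules over $kG$ are finite dimensional unless we say otherwise. Elements,
ideals and localizations of graded objects are homogeneous. We refer to
\cite{Bbook} for the basic properties of the stable category $\stmod(kG)$ and
of support varieties.

\section{Tate duality and universal ghosts}\label{sec:tate}

The arguments of this section and the next are the same for groups and for
group schemes. So let $G$ be any finite group scheme over $k$ such that $kG$ is
not semisimple. Ordinary cohomology is then finitely generated by \cite{FS}.
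Let $\delta$ be the one-dimensional module given by the modular character of
$G$, and put $M^\dagger=\Hom_k(M,\delta)$. Thus $M^{\dagger\dagger}\cong M$ and
$\HH^*(G,M^\dagger)=\Ext^*_{kG}(M,\delta)$. For a finite group, $\delta=k$ and
$M^\dagger=M^*$.

We identify $V_G(k)$ with the space of homogeneous primes of $R$ other than
$\fm$, and write $V(\fa)$ for the closed set defined by an ideal $\fa$. The
sets $V_G(M)$ and $W_G(M)$ are the supports in this space of $\Ext^*_{kG}(M,M)$
and $\HH^*(G,M)$. The map from ordinary cohomology to Tate cohomology is
bijective in positive degrees, so it becomes an isomorphism on localizing at
any $\fp\in V_G(k)$.

Tate duality is a natural isomorphism
\[
\Hom_k(\uHom_{kG}(L,M),k)\cong\uHom_{kG}(M,\Omega\delta\otimes L);
\]
see \cite[Section 1]{BIKP}. By naturality, the corresponding perfect pairing is
$(g,h)\mapsto\tau_L(gh)$ for a linear form $\tau_L$ on
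$\uHom_{kG}(L,\Omega\delta\otimes L)$. Here and below, products are
compositions. For $L=k$ we obtain perfect pairings
\begin{equation}\label{eq:tate}
\hExt^n_{kG}(M,\delta)\times\hH^{-n-1}(G,M)\lrar k,\qquad
(b,a)\mapsto\tau_k(ba).
\end{equation}

\begin{defi}
Let $D(M)$ be the graded $R$-submodule of $\Ext^*_{kG}(M,\delta)$ consisting of
the classes $b$ such that $ba=0$ in $\HH^*(G,\delta)$ for all
$a\in\HH^*(G,M)$.
\end{defi}

If $a_1,\dots,a_r$ generate $\HH^*(G,M)$ over $R$, then we have an exact
sequence
\begin{equation}\label{eq:D}
0\lrar D(M)\lrar\HH^*(G,M^\dagger)\xrightarrow{\,b\mapsto(ba_i)\,}
\bigoplus_{i=1}^r\HH^*(G,\delta)[|a_i|].
\end{equation}

\begin{prop}\label{prop:D}
Let $S$ be a finitely generated graded $\hat R$-submodule of $\hH^*(G,M)$
containing all elements of nonnegative degree. For all large $n$, the space
$\hH^{-n-1}(G,M)/S^{-n-1}$ is dual to $D(M)^n$. Consequently $\hH^*(G,M)$ is
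finitely generated over $\hat R$ if and only if $D(M)$ is finite dimensional.
\end{prop}

\begin{proof}
Let $s_1,\dots,s_t$ generate $S$, and let $b\in\Ext^n_{kG}(M,\delta)$ with
$n>0$. Then $b$ is orthogonal to $S^{-n-1}$ if and only if
$\tau_k(bs_i\gamma)=0$ for all $i$ and all $\gamma\in\hat R$ of the
complementary degree. By \eqref{eq:tate} for the module $k$, this means that
$bs_i=0$ for all $i$. In that case $bS=0$, and so $b\in D(M)$.

Conversely, suppose that $b\in D(M)^n$ and that $n+|s_i|>0$ for all $i$. We
have $bs_i\gamma=0$ whenever $\gamma\in R$ and $|s_i\gamma|\geq0$. Hence the
element $bs_i$ of $\HH^*(G,\delta)$ is killed by a power of $\fm$. Since
$\HH^*(G,\delta)$ is noetherian, such elements form a finite dimensional
submodule. So $bs_i=0$ for all $i$ once $n$ is large. This proves the first
assertion.

If $\hH^*(G,M)$ is finitely generated, take $S$ to be all of it to see that
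$D(M)$ is finite dimensional. If $D(M)$ is finite dimensional, take $S$ to be
generated by $a_1,\dots,a_r$. Then $S$ has finite codimension, so $\hH^*(G,M)$
is finitely generated.
\end{proof}

A map in $\stmod(kG)$ is a \emph{ghost} if it induces zero in Tate cohomology.
A ghost out of $M$ is \emph{universal} if every ghost out of $M$ factors
through it. By \cite[Proposition 2.1]{CCM}, one exists when $\hH^*(G,M)$ is
finitely generated. The converse also holds, so our criteria decide when
universal ghosts exist.

\begin{prop}
If there is a universal ghost out of $M$ in $\stmod(kG)$, then $\hH^*(G,M)$ is
finitely generated over $\hat R$.
\end{prop}

\begin{proof}
Complete a universal ghost $M\to N$ to a triangle $F\xrightarrow{f}M\to N$.
Then $f$ is onto in Tate cohomology, and $gf=0$ for every ghost $g$ out of $M$.
Let $U\subseteq\uHom_{kG}(F,M)$ be the subspace of maps that factor through a
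finite direct sum of modules $\Omega^ik$. It suffices to show that $f\in U$.

Suppose that $g\colon M\to\Omega\delta\otimes F$ is orthogonal to $U$. For any
$a\colon\Omega^ik\to M$ we have $\tau_F(gac)=0$ for all
$c\colon F\to\Omega^ik$, and therefore $ga=0$. So $g$ is a ghost and $gf=0$.
Thus $f\in U^{\perp\perp}=U$.
\end{proof}

\section{Supports and local duality}\label{sec:local}

In this section we compute $D(M)$ at the generic points of $W_G(M)$. An
$R$-module is called \emph{$\fa$-torsion} if each of its elements is killed by
a power of $\fa$. We need a standard Koszul argument; compare
\cite[Lemma 5.11]{BIK} and, for the last assertion, \cite[Theorem 1.1]{BCR}.

\begin{lemma}\label{koszul}
Let $\fa\subseteq\fm$ be an ideal and let $Y$ be a $kG$-module, possibly of
infinite dimension. If $\hExt^*_{kG}(M,Y)$ is nonzero and $\fa$-torsion, then
$\hExt^*_{kG}(L,Y)\neq0$ for some $L$ with $V_G(L)\subseteq V(\fa)$. In
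particular, if $N$ is a module with $\hH^*(G,N)\neq0$, then $W_G(N)$ is not
empty.
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_r$ generate $\fa$. Put $L_0=M$ and let $L_i$ be the
cone of $\zeta_i\colon\Omega^{|\zeta_i|}L_{i-1}\to L_{i-1}$, so that
$V_G(L_r)\subseteq V(\fa)$. If $\hExt^*_{kG}(L_{i-1},Y)$ is nonzero and
$\fa$-torsion, then $\zeta_i$ does not act injectively on it. The long exact
sequence shows that $\hExt^*_{kG}(L_i,Y)$ is again nonzero and $\fa$-torsion.
So we may take $L=L_r$.

If $W_G(N)$ is empty, then $\hH^*(G,N)$ vanishes in large degrees and is
$\fm$-torsion. A module with empty variety is projective, so the first part,
with $M=k$ and $\fa=\fm$, gives $\hH^*(G,N)=0$.
\end{proof}

Now fix $\fp\in V_G(k)$. The localization and local cohomology functors of
\cite{BIK} (see also \cite[Section 2]{BIKP}) give a triangle
\[
\Gamma_\fp\delta\xrightarrow{\ \epsilon\ }\delta_\fp\lrar C
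\]
in the stable category of all $kG$-modules. For finite dimensional $L$ it has
the following properties.
\begin{enumerate}
\item[(L1)] $\hExt^*_{kG}(L,\delta_\fp)\cong\Ext^*_{kG}(L,\delta)_\fp$,
naturally in $L$.
\item[(L2)] $\hExt^*_{kG}(L,\Gamma_\fp\delta)$ is a $\fp$-torsion
$R_\fp$-module.
\item[(L3)] $\hExt^*_{kG}(L,C)=0$ if $V_G(L)\subseteq V(\fp)$.
\end{enumerate}
We use local duality in the following form.

\begin{thm}[{\cite{BG}, \cite[Theorem 1.2]{BIKP}}]
For a suitable shift $I$ of the graded injective hull of $R/\fp$, there is an
isomorphism
\[
\uHom_{kG}(Y,\Gamma_\fp\delta)\cong\Hom_R(\hH^*(G,Y),I),
\]
natural in the possibly infinite dimensional module $Y$.
\end{thm}

The statement in \cite{BIKP} has ordinary cohomology on the right. This makes
no difference, because $I$ is an $R_\fp$-module. By Yoneda's lemma the
isomorphism is $f\mapsto\iota f_*$ for an $R$-linear map
$\iota\colon\hH^*(G,\Gamma_\fp\delta)\to I$, and the cases $Y=\Omega^nk$ show
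that $\iota$ is bijective. We use $\iota$ as an identification. Then
$f\mapsto f_*$ is an isomorphism
\begin{equation}\label{eq:local}
\hExt^*_{kG}(M,\Gamma_\fp\delta)\cong\Hom^*_{R_\fp}(\HH^*(G,M)_\fp,I).
\end{equation}
Let $K(\fp)$ be the kernel of $\epsilon_*\colon I\to\HH^*(G,\delta)_\fp$.

\begin{lemma}\label{key}
Suppose that $\HH^*(G,M^\dagger)_\fp$ is $\fp$-torsion. Then composition with
$\epsilon$ is an isomorphism
$\hExt^*_{kG}(M,\Gamma_\fp\delta)\to\HH^*(G,M^\dagger)_\fp$, and
\[
D(M)_\fp\cong\Hom^*_{R_\fp}(\HH^*(G,M)_\fp,K(\fp)).
\]
\end{lemma}

\begin{proof}
By the hypothesis, (L1) and (L2), the module $\hExt^*_{kG}(M,C)$ is
$\fp$-torsion. So it is zero by (L3) and Lemma \ref{koszul}, which gives the
first assertion. Localizing \eqref{eq:D}, we see that $D(M)_\fp$ consists of
the classes $b\in\hExt^*_{kG}(M,\delta_\fp)$ that induce the zero map
$\HH^*(G,M)_\fp\to\HH^*(G,\delta)_\fp$. Write $b=\epsilon f$. Then
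$b\in D(M)_\fp$ if and only if $f_*$ takes its values in $K(\fp)$. Now apply
\eqref{eq:local}.
\end{proof}

\begin{lemma}\label{facts}
\begin{enumerate}
\item For every module $M$ we have $W_G(M)=W_G(M^\dagger)$.
\item We have $K(\fp)=0$ if and only if $\fp$ is a minimal prime of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shifts of $I$ cogenerate the graded $R_\fp$-modules. In particular, $I$ is
a faithful $R_\fp$-module.

If $\HH^*(G,M^\dagger)_\fp=0$, then both sides of \eqref{eq:local} vanish by
Lemma \ref{key}, and hence $\HH^*(G,M)_\fp=0$. Exchanging $M$ and $M^\dagger$
proves (1).

If $\fp$ is minimal, then every $R_\fp$-module is $\fp$-torsion, and Lemma
\ref{key} with $M=k$ shows that $\epsilon_*$ is bijective. Conversely, if
$K(\fp)=0$, then $I$ embeds in the noetherian $R_\fp$-module
$\HH^*(G,\delta)_\fp$. Being $\fp$-torsion, $I$ is then killed by some power
$\fp^n$. Since $I$ is faithful, $\fp^nR_\fp=0$, so $\fp$ is minimal.
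\end{proof}

The main theorem of the section now follows quickly.

\begin{thm}\label{necessary}
If $\hH^*(G,M)$ is finitely generated over $\hat R$, then $W_G(M)$ is a union
of irreducible components of $V_G(k)$.
\end{thm}

\begin{proof}
Let $\fp$ be minimal in $W_G(M)$. We must show that it is a minimal prime of
$R$. By Lemma \ref{facts} it is minimal in $W_G(M^\dagger)$, so Lemma \ref{key}
applies. Proposition \ref{prop:D} gives $D(M)_\fp=0$. Hence there is no nonzero
homomorphism, of any degree, from $\HH^*(G,M)_\fp$ to $K(\fp)$.

By Nakayama's lemma, $\HH^*(G,M)_\fp$ maps onto a shift of $R_\fp/\fp R_\fp$.
On the other hand, every nonzero $\fp$-torsion $R_\fp$-module contains such a
shift. Therefore $K(\fp)=0$, and $\fp$ is minimal by Lemma \ref{facts}.
\end{proof}

A regular element lies in no minimal prime. So the first part of the next
corollary removes from \cite[Theorem 3.9]{CCM} both the hypothesis on negative
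products and the extra hypothesis for $p=2$. The second part extends the result
on periodic modules in \cite[Theorem 4.1]{CCM}.

\begin{cor}\label{cor:nec}
\begin{enumerate}
\item If $\hH^*(G,M)$ is nonzero and finitely generated over $\hat R$, then
$V_G(M)$ contains an irreducible component of $V_G(k)$.
\item If $\hExt^*_{kG}(M,M)$ is finitely generated over $\hat R$, then $V_G(M)$
is a union of irreducible components of $V_G(k)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the subset $W_G(M)$ of $V_G(M)$ is nonempty by Lemma \ref{koszul}. For
(2), note that $V_G(M)=W_G(M^*\otimes M)$.
\end{proof}

\section{Modules supported on unions of components}\label{sec:groups}

We begin with a test for finite generation, still for any finite group scheme.
For a finitely generated graded $R$-module $T$, let $\Ass T$ be the set of its
associated primes \emph{other than $\fm$}. This set depends only on the part of
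$T$ in large degrees, and it is empty exactly when $T$ is finite dimensional.

\begin{thm}\label{test}
\begin{enumerate}
\item If $\Ass\HH^*(G,M^\dagger)$ consists of minimal primes of $R$, then
$\hH^*(G,M)$ is finitely generated over $\hat R$.
\item If $\hH^*(G,M)$ is finitely generated over $\hat R$, then
$\Ass\HH^*(G,M^\dagger)$ is contained in $\Ass\HH^*(G,\delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{key} and \ref{facts} show that $D(M)_\fp=0$ for every minimal prime
$\fp$ of $R$. Since $D(M)$ is a submodule of $\HH^*(G,M^\dagger)$, the
hypothesis of (1) forces $\Ass D(M)$ to be empty, and Proposition \ref{prop:D}
applies. In (2), the same proposition shows that the last map of \eqref{eq:D}
is injective in large degrees.
\end{proof}

Theorem \ref{thmC} follows from Proposition \ref{prop:D} and Theorem \ref{test}
on taking $\delta=k$.

For the rest of the section $G$ is a finite group. For a subgroup $H$, let
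$P_H\cong k_H^{\uparrow G}$ be the module of $k$-valued functions on $G/H$. It
is self-dual, and $\hH^*(G,P_H)\cong\hH^*(H,k)$. If $H'\leq H$, then the
inclusion $P_H\subseteq P_{H'}$ induces restriction in cohomology.

For a nontrivial elementary abelian $p$-subgroup $E$, let $\fp_E$ be the
radical of the kernel of $\res_{G,E}\colon R\to\HH^*(E,k)$. By Quillen's
theorem \cite{Q}, we have $\fp_E\subseteq\fp_{E'}$ if and only if $E'$ is
conjugate to a subgroup of $E$, and the minimal primes of $R$ are the $\fp_E$
with $E$ maximal. So the components of $V_G(k)$ correspond to the conjugacy
classes of maximal elementary abelian $p$-subgroups.

\begin{cor}\label{perm}
If $E$ is a maximal elementary abelian $p$-subgroup of $G$, then
$\hH^*(G,P_E)\cong\hH^*(E,k)$ is finitely generated over $\hH^*(G,k)$. Moreover
$\Ass\HH^*(G,P_E)=\{\fp_E\}$ and $W_G(P_E)=V_G(P_E)=V(\fp_E)$.
\end{cor}

\begin{proof}
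Every homogeneous element of $\HH^*(E,k)$ is nilpotent or regular. So the
annihilator in $R$ of a nonzero element has radical $\fp_E$, and
$\Ass\HH^*(E,k)=\{\fp_E\}$. Finite generation follows from Theorem \ref{test}.
Finally, $R$ acts on $\Ext^*_{kG}(P_E,P_E)\cong\HH^*(E,P_E)$ through
$\res_{G,E}$, so $V_G(P_E)\subseteq V(\fp_E)=W_G(P_E)$.
\end{proof}

One counterexample to the conjecture can be checked without local duality.

\begin{example}
Let $G$ be dihedral of order $8$ and let $p=2$. Then $R=k[x,y,w]/(xy)$, where
$w$ has degree two, and $x$ and $y$ are the classes of degree one whose kernels
are the two Klein four subgroups $E_1$ and $E_2$. The module $M=P_{E_1}$ is the
extension of $k$ by $k$ with class $x$. It is indecomposable, and
$V_G(M)=V(x)\neq V_G(k)$. There is an exact sequence
\[
0\lrar\hat R/x\hat R\lrar\hH^*(G,M)\lrar
\{\gamma\in\hat R\mid x\gamma=0\}\lrar0.
\]
The sequences $R\xrightarrow{y}R\xrightarrow{x}R$ and
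$R\xrightarrow{x}R\xrightarrow{y}R$ are both exact. The first shows that the
annihilator of $x$ in $\hat R$ agrees with $y\hat R$ in nonnegative degrees.
The Tate dual of the second shows the same in negative degrees. Hence
$\hH^*(G,M)$ is generated by two elements.
\end{example}

To obtain indecomposable modules supported on several components, we glue the
modules $P_E$ along common subgroups.

\begin{prop}\label{glue}
Let $V$ be a nonempty connected union of irreducible components of $V_G(k)$.
There is an indecomposable module $M$ with finitely generated Tate cohomology
such that $W_G(M)=V_G(M)=V$.
\end{prop}

\begin{proof}
Write $V=V(\fp_{E_1})\cup\dots\cup V(\fp_{E_s})$ with each $E_i$ maximal.
Number the components so that for each $j\geq2$, the set $V(\fp_{E_j})$ meets
$V(\fp_{E_{i(j)}})$ for some $i(j)<j$. Then $P_{E_j}\otimes P_{E_{i(j)}}$ is
not projective. By the Mackey formula, we may replace $E_2,\dots,E_s$
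successively by conjugates so that $F_j=E_j\cap E_{i(j)}$ is nontrivial. Form a
triangle
\[
N\lrar\bigoplus_{i=1}^sP_{E_i}\xrightarrow{\ f\ }\bigoplus_{j=2}^sP_{F_j},
\qquad f(x_1,\dots,x_s)=(x_j-x_{i(j)})_j .
\]
Clearly $V_G(N)\subseteq V$. Since $F_j$ is a direct factor of $E_j$,
restriction from $E_j$ to $F_j$ is onto in nonnegative degrees. Solving for one
coordinate at a time, we see that $f_*$ is onto in those degrees. So in
positive degrees $\HH^*(G,N)$ embeds in $\bigoplus_i\HH^*(E_i,k)$, and
$\Ass\HH^*(G,N)$ consists of minimal primes.

Because every $F_j$ is nontrivial, the kernel of $f_*$ on $\hH^0$ is the line
spanned by $(1,\dots,1)$. This line is the image of $\hH^0(G,N)$. Hence some
indecomposable summand $N_0$ of $N$ has a class $u\in\hH^0(G,N_0)$ that maps to
$(1,\dots,1)$. The annihilator of $u$ in $R$ lies in every $\fp_{E_i}$, so
\[
V\subseteq W_G(N_0)\subseteq V_G(N_0)\subseteq V.
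\]
By Theorem \ref{test} and Lemma \ref{facts}, $M=N_0^*$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
The condition in Theorem \ref{thmB} is necessary by Theorem \ref{necessary}.
Direct sums of the modules of Corollary \ref{perm} realize all unions of
components, and Proposition \ref{glue} gives the last assertion.

The condition in Theorem \ref{thmA} says that $V_G(k)$ is irreducible. If it
holds, then the conjecture follows from Corollary \ref{cor:nec}. If it fails,
then Proposition \ref{glue}, applied to a single component, gives a
counterexample.
\end{proof}

In a $p$-group, a central subgroup of order $p$ lies in every maximal
elementary abelian subgroup, so every nonempty union of components is
connected. Since also $V_G(M)=W_G(M)$ for all $M$, we obtain the following.

\begin{cor}
Let $G$ be a $p$-group with $c$ conjugacy classes of maximal elementary abelian
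subgroups. The varieties of the nonprojective indecomposable $kG$-modules with
finitely generated Tate cohomology are precisely the $2^c-1$ nonempty unions of
irreducible components of $V_G(k)$.
\end{cor}

For general groups one cannot replace $W_G(M)$ by $V_G(M)$ in Theorem
\ref{necessary}, even when $M$ is indecomposable with nonzero Tate cohomology.

\begin{example}
Let $G=D_8\times A_4$ and $k\supseteq\mathbb F_4$. Let $E_1$ and $E_2$ be the
Klein four subgroups of $D_8$, and write $A_4=U\rtimes C_3$. Put
$H_1=E_1\times A_4$ and $H_2=E_2\times C_3$, and use the difference map to form
a triangle
\[
N\lrar P_{H_1}\oplus P_{H_2}\lrar P_{H_1\cap H_2}.
\]
As above, an indecomposable summand $N_0$ of $N$ has a class $u$ mapping to
$(1,1)$, and $V_G(N_0)=V(\fp_{E_1\times U})\cup V(\fp_{E_2})$. This is not a
union of components.

Let $\omega$ be a nontrivial one-dimensional module inflated from $A_4$. Its
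Tate cohomology vanishes on $H_2$ and on $H_1\cap H_2$. So
$\hH^*(G,\omega\otimes N)\cong\hH^*(H_1,\omega)$, which embeds in
$\hH^*(E_1\times U,k)$. If $\eta$ is the inflation of a nonzero class in
$\HH^1(A_4,\omega)$, then $\eta u\in\hH^1(G,\omega\otimes N_0)$ maps to
$\res_{G,H_1}(\eta)\neq0$. By Theorem \ref{test} and Tate duality, the
indecomposable module $(\omega\otimes N_0)^*$ has nonzero finitely generated
Tate cohomology. Its variety is $V_G(N_0)$.
\end{example}

\section{Finite group schemes}\label{sec:schemes}

We return to a finite group scheme $G$ over $k$ with $kG$ not semisimple. Our
goal is the following theorem.

\begin{thm}\label{schemes}
A closed subset $V$ of $V_G(k)$ equals $W_G(M)$ for some module $M$ with
finitely generated Tate cohomology if and only if it is a union of irreducible
components, and then $M$ can be chosen with $V_G(M)=V$. Conjecture \ref{conjec}
holds for $G$ if and only if $V_G(k)$ is irreducible.
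\end{thm}

What is missing is a substitute for the modules $P_E$. We construct one from a
projective family of the $\pi$-points of Friedlander and Pevtsova. The family
is adapted from the variety of one-parameter subgroups of \cite{SFB} and the
global $p$-nilpotent operator of \cite{FP3}. Until the proof of the theorem,
assume that $k$ is algebraically closed.

The group algebra of $\bG_{a(m)}=\operatorname{Spec}k[T]/(T^{p^m})$ has a basis
$\{e_n\}$ dual to $\{T^n\}$. It equals $k[u_0,\dots,u_{m-1}]/(u_i^p)$, where
$u_i=e_{p^i}$, and the other $e_n$ with $n>0$ span the square of its radical.
A subgroup scheme $Q$ of $G$ is \emph{quasi-elementary} if
$Q\cong\bG_{a(m)}\times E$, where $m\geq0$ and $E$ is an elementary abelian
$p$-group. In this section a \emph{$\pi$-point} means an element
$\theta\in\rad(kQ)\setminus\rad^2(kQ)$ for some such $Q$. Then
$k[\theta]\cong k[t]/(t^p)$, and $kG$ is free over $k[\theta]$ on either side.
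Let $\fp_\theta$ be the radical of the kernel of restriction
$\theta^*\colon R\to\Ext^*_{k[\theta]}(k,k)$. We use the following results of
\cite{FP1,FP2}; see also the account in \cite{BIKP2}.
\begin{enumerate}
\item[(P1)] The primes $\fp_\theta$ are exactly the closed points of $V_G(k)$.
For fixed $Q$, the prime $\fp_\theta$ depends only on $\theta$ modulo
$\rad^2(kQ)$.
\item[(P2)] A module $L$ is free over $k[\theta]$ if and only if
$\fp_\theta\notin V_G(L)$.
\item[(P3)] $V_G(L\otimes N)=V_G(L)\cap V_G(N)$ for all modules $L$ and $N$.
\end{enumerate}
Let $\bP(kG)$ be the projective space of lines in $kG$. Call a reduced closed
subvariety $X$ of it a \emph{family of $\pi$-points} if each of its closed
points is spanned by a $\pi$-point.

\begin{lemma}\label{family}
There is a family $X$ of $\pi$-points such that every closed point of $V_G(k)$
is $\fp_\theta$ for some $[\theta]\in X$.
\end{lemma}

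\begin{proof}
Choose $r\geq1$ with $p^r\geq\dim kG$. Let $E$ be an elementary abelian
$p$-subgroup of the finite group $G(k)$, with basis $g_1,\dots,g_s$, where
$s\geq0$. Let $Y_E$ be the set of pairs $(v,\alpha)$ in which
$v\colon\bG_{a(r)}\to G$ is a homomorphism whose image commutes with $E$, and
$\alpha\in k^s$. With the $v(e_n)$ for $0<n<p^r$ and the $\alpha_j$ as
coordinates, $Y_E$ is a closed subset of an affine space. Give $v(e_n)$ weight
$n$ and $\alpha_j$ weight $p^{r-1}$. Precomposing $v$ with scalar
multiplications shows that $Y_E$ is a weighted cone. The map
\[
\Theta\colon Y_E\lrar kG,\qquad
\Theta(v,\alpha)=v(u_{r-1})+\sum_j\alpha_j(g_j-1),
\]
is homogeneous of weight $p^{r-1}$.

A nontrivial $v$ has kernel $\bG_{a(i)}$ for some $i<r$. Its image is a copy of
$\bG_{a(r-i)}$ in which $v(u_{r-1})$ is the generator $u_{r-1-i}$. So away from
the vertex of the cone, $\Theta(v,\alpha)$ is a $\pi$-point, and in particular
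is nonzero. Therefore $\Theta$ defines a morphism from the weighted
projectivization of $Y_E$ to $\bP(kG)$. Its image is closed because its source
is projective. Let $X$ be the union of these images over all $E$.

Now consider a $\pi$-point in $Q=\bG_{a(m)}\times E$ that is congruent to
$\sum_ia_iu_i+\sum_j\alpha_j(g_j-1)$ modulo $\rad^2(kQ)$. We have $m\leq r$.
Define $v\colon\bG_{a(r)}\to\bG_{a(m)}$ by
\[
v^*(T)=\sum_{i=0}^{m-1}a_i^{1/p^i}\,T^{p^{r-1-i}}.
\]
The coefficient of $u_i$ in $v(u_{r-1})$ is the coefficient of $T^{p^{r-1}}$ in
$v^*(T)^{p^i}$, which is $a_i$. So $\Theta(v,\alpha)$ is congruent to the given
$\pi$-point, and (P1) completes the proof.
\end{proof}

\begin{lemma}\label{realize}
Let $X$ be an irreducible family of $\pi$-points, and let $\fp$ be the
intersection of the $\fp_\theta$ for $[\theta]\in X$. Then $\fp$ is prime, and
there are a module $N$ and an integer $n_0$ such that
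\begin{enumerate}
\item for all $n\geq n_0$, the space $\HH^n(G,N)$ is nonzero and multiplication
by any $\zeta\notin\fp$ is injective on it, and
\item $V_G(N)\subseteq V(\fp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bimodule $J=\Hom_k(kG,k)$ is injective as a left $kG$-module, and free as a
right $k[\theta]$-module for every $\pi$-point $\theta$. Right multiplication
by the tautological section $\vartheta$ of $kG\otimes\CO_X(1)$ gives a complex
$\CJ$ of vector bundles with left $kG$-action,
\[
J\otimes\CO_X\xrightarrow{\vartheta}J\otimes\CO_X(1)
\xrightarrow{\vartheta^{p-1}}J\otimes\CO_X(p)
\xrightarrow{\vartheta}J\otimes\CO_X(p+1)\lrar\cdots.
\]
Its term in degree $n$ is $J\otimes\CO_X(d_n)$, where $d_{2i}=pi$ and
$d_{2i+1}=pi+1$. The maps have constant rank, and the fibres are exact in
positive degrees. So $\CJ$ resolves a vector bundle $\CU$ whose fibre at
$[\theta]$ is the coinduced module $\Hom_{k[\theta]}(kG,k)$.

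Let $B$ be the \v{C}ech complex of $\CU$ for a finite affine cover of $X$. It
is a bounded complex of $kG$-modules, and its cohomology is finite dimensional
because $X$ is projective. The category $\stmod(kG)$ is the quotient of the
bounded derived category by the perfect complexes \cite{Ric}. Let $N$ be a
module representing $B$ there. For each module $L$ we then have
$\Ext^n_{kG}(L,N)\cong\Ext^n_{kG}(L,B)$ for large $n$, compatibly with the
action of $R$. The total \v{C}ech complex of $\CJ$ is an injective resolution
of $B$. So for large $n$ these groups are given by hypercohomology:
\begin{equation}\label{eq:hyper}
\Ext^n_{kG}(L,N)\cong\mathbb H^n(X,\Hom_{kG}(L,\CJ)).
\end{equation}
The complex $\Hom_{kG}(L,\CJ)$ has terms $\Hom_k(L,k)\otimes\CO_X(d_n)$, with
maps induced by the action of $\vartheta$ and $\vartheta^{p-1}$ on $L$.

For $L=k$ these maps are zero. By Serre vanishing there is an $n_0$ such that
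\[
\HH^n(G,N)\cong\HH^0(X,\CO_X(d_n))\neq0\qquad\text{for }n\geq n_0.
\]
Evaluation at a point $[\theta]$, on a member of the cover containing it, is a
map of complexes from $B$ to $\Hom_{k[\theta]}(kG,k)$ which extends to the
injective resolutions. By the Eckmann--Shapiro lemma it induces maps
\[
\operatorname{ev}_\theta\colon\HH^n(G,N)\lrar\Ext^n_{k[\theta]}(k,k)\cong k
\qquad(n\geq n_0).
\]
These are given by evaluating sections at $[\theta]$, and they satisfy
\begin{equation}\label{eq:ev}
\operatorname{ev}_\theta(\zeta s)=\theta^*(\zeta)\operatorname{ev}_\theta(s)
\end{equation}
for $\zeta\in R$ of even degree. For such $\zeta$, the class $\theta^*(\zeta)$
is zero if $\zeta\in\fp_\theta$ and is regular otherwise.

Let $X_\zeta$ be the set of closed points $[\theta]$ with
$\zeta\notin\fp_\theta$. Given such a point, choose a section $s$ that does not
vanish there. By \eqref{eq:ev}, the section $\zeta s$ does not vanish there
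either, and its nonvanishing locus lies in $X_\zeta$. So $X_\zeta$ is open, and
it is nonempty exactly when $\zeta\notin\fp$. Any two nonempty open subsets of
$X$ meet. Hence, if $\zeta$ and $\zeta'$ are classes of even degree outside
$\fp$ and $s\neq0$, then $\zeta\zeta'\notin\fp$ and $\zeta s\neq0$. Squaring
removes the restriction on the degrees. Thus $\fp$ is prime and (1) holds.

For (2), let $\fq$ be a closed point outside $V(\fp)$. Choose a module $L$ with
$V_G(L)=\{\fq\}$, such as the tensor product of the cones of a set of
generators of $\fq$. By (P2) and (P3), the module $L'=L^*\otimes L\otimes N$ is
free over $k[\theta]$ for all $[\theta]\in X$. So $\Hom_{kG}(L',\CJ)$ is exact
in positive degrees, and \eqref{eq:hyper} gives
\[
\Ext^n_{kG}(L\otimes N,L\otimes N)\cong\Ext^n_{kG}(L',N)=0
\]
for large $n$. Therefore $V_G(L\otimes N)$ is empty, and $\fq\notin V_G(N)$ by
(P3). Closed points are dense in $V_G(N)$, so (2) follows.
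\end{proof}

\begin{proof}[Proof of Theorem \ref{schemes}]
We first show that for each minimal prime $\fp$ of $R$, some module $N$
satisfies (1) and (2) of Lemma \ref{realize}. If $k$ is algebraically closed,
apply that lemma to the irreducible components of the family in Lemma
\ref{family}. We get finitely many primes whose varieties contain every closed
point, and hence cover $V_G(k)$. So $\fp$ is one of them.

For general $k$, choose a minimal prime of $\bar k\otimes R$ lying over $\fp$,
and let $\bar N$ be the corresponding $\bar kG$-module. It is defined over a
finite extension of $k$, so as a $kG$-module it is a direct sum of copies of a
finite dimensional module $N$. For any $kG$-module $L$, the $R$-module
$\Ext^*_{\bar kG}(\bar k\otimes L,\bar N)$ is then a direct sum of copies of
$\Ext^*_{kG}(L,N)$. Taking $L=k$ and $L=N$ shows that $N$ inherits (1) and (2).

By (1), the set $\Ass\HH^*(G,N)$ is nonempty and its members are contained in
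$\fp$. So it equals $\{\fp\}$, and (2) gives $W_G(N)=V_G(N)=V(\fp)$. By Theorem
\ref{test} and Lemma \ref{facts}, the module $M=N^\dagger$ has finitely
generated Tate cohomology and $W_G(M)=V_G(M)=V(\fp)$. Direct sums of these
modules realize all unions of components, and no other sets occur by Theorem
\ref{necessary}.

If $V_G(k)$ is irreducible, then the conjecture holds by Corollary
\ref{cor:nec}. Otherwise, any indecomposable summand of $M$ with nonzero Tate
cohomology is a counterexample.
\end{proof}

\end{document}
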